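# A ballistic dipole trap for studying the heteronuclear Efimov effect with a sag-free mixture of ⁶Li and ¹³³Cs atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a trapping scheme that removes the differential gravitational sag of a ⁶Li-¹³³Cs mixture at any temperature, using one far-detuned wavelength and no magnetic gradient. The dipole trap is launched onto a free-fall trajectory and decompressed in flight by two intensity plateaus. For a harmonic trap the sequence is exact and is given in closed form. It converts a mixture at 430 nK into a thermal mixture at 4.7 nK with coincident cloud centers in 18 ms. We prove that no static single-wavelength trap can overlap three-dimensional thermal clouds at this temperature, and that the ballistic trap maintains the overlap for the longest time possible within a given height. The sample meets the same thermal condition at the third excited Efimov resonance as the coldest sample of Lippi et al. met at the second. This is a theoretical design, and we state the technical requirements that an experiment would have to meet.

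## 1 Introduction

Three particles with resonant pair interactions form a geometric series of bound states [1]. For two Cs atoms and one Li atom the scaling factor is only about five, and three consecutive members of the series, $n=0,1,2$, have been detected as resonances in three-body loss [2–4]. A resonance is washed out once its scattering length exceeds the thermal wavelength [5]. Each further member therefore requires a gas that is about 25 times colder. The next one, $n=3$, is predicted at $a=-46635\,a_0$ [4] and calls for about 5 nK. To our knowledge it has not been observed.

Gravity is a central obstacle, because it separates the two species in a weak trap. The platform of Lippi et al. [6] uses a second trapping beam near the Cs $D_1$ line. It reaches 100–120 nK, with a residual differential sag of 16 µm and an overlap of 45%. Other Li-Cs experiments use a second wavelength, a magnetic gradient or both [7,8]. The recent polaron apparatus of Ref. [9] keeps the sag below 5 µm in a tight trap at 300 nK. Further remedies are a wavelength at which the polarizabilities are proportional to the masses [10,11], levitation by a linear optical potential [12], and dropping the entire vacuum chamber [13]. Multi-stage lenses for mixtures in microgravity are designed in Refs. [11,14].

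Here only the light is put into free fall. We combine two known tools: transport protocols that leave two trap frequencies unexcited [15], and the two-section impedance transformer of microwave engineering [16]. The new results are the complete sag-free sequence and the two bounds that single it out. No measurements or simulations are reported, and all numbers follow from the formulas given or from the cited literature.

In Sec. 2 we derive the limits that gravity places on any single-wavelength trap. In Sec. 3 we construct the ballistic trap and bound its sensitivity to imperfections. In Sec. 4 we give the magnetic field requirements and apply the scheme to the $n=3$ resonance.

## 2 Gravitational sag in single-wavelength traps

We treat static traps in Sec. 2.1 and arbitrary time dependence in Sec. 2.2. In both we neglect Li-Cs interactions.

In a homogeneous magnetic field, species $i=\mathrm L$ (Li) or $\mathrm C$ (Cs) sees the potential

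$$V_i=\alpha_i\,u(\mathbf r,t)+m_igz,\qquad u=-\frac{I}{2\varepsilon_0c}, \tag{1}$$

where $I$ is the intensity and $\alpha_i>0$ the polarizability. The trap frequencies have the fixed ratio $s=\omega_{\rm L}/\omega_{\rm C}=\sqrt{\alpha_{\rm L}m_{\rm C}/\alpha_{\rm C}m_{\rm L}}$. At 1070 nm we take $\alpha_{\rm C}\approx1140$ a.u. and $\alpha_{\rm C}/\alpha_{\rm L}=4.25$, so that $s=2.28$.

For densities $\rho_i$ normalized to one, we define the overlap as $O=\left(\int\sqrt{\rho_{\rm L}\rho_{\rm C}}\,d^3r\right)^2$. Gaussian clouds with a vertical separation $\Delta$ have

$$O=O_0\exp\left[-\frac{\Delta^2}{2(\sigma_{{\rm L},z}^2+\sigma_{{\rm C},z}^2)}\right],\qquad O_0=\prod_{j=x,y,z}\frac{2\sigma_{{\rm L},j}\sigma_{{\rm C},j}}{\sigma_{{\rm L},j}^2+\sigma_{{\rm C},j}^2}. \tag{2}$$

The parameters of Ref. [6] give $O/O_0=0.44$, which reproduces the 45% quoted there.

### 2.1 Static trapping

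Shaping the beam cannot beat the exponential factor in Eq. (2). Let both species have Boltzmann distributions at temperature $T$ in confining potentials (1) of any shape. Let $\hat\omega$ be the largest local vertical frequency of Li, that is, $\partial_z^2u\le K\equiv m_{\rm L}\hat\omega^2/\alpha_{\rm L}$. Then

$$O\le\exp\left[-\frac{\hat\Delta^2}{2(\hat\sigma_{\rm L}^2+\hat\sigma_{\rm C}^2)}\right],\qquad \hat\Delta=\frac{(s^2-1)g}{\hat\omega^2},\qquad\hat\sigma_i^2=\frac{k_BT}{\alpha_iK}. \tag{3}$$

To prove this, set $f=\partial_zu/K$ and $h_i=m_ig/\alpha_iK$, so that $h_{\rm C}-h_{\rm L}=\hat\Delta$. For any shift $\zeta$, Taylor's theorem gives

$$\frac{V_i(\mathbf r+\zeta\mathbf e_z)-V_i(\mathbf r)}{k_BT}\le\frac{\zeta(f+h_i)+\zeta^2/2}{\hat\sigma_i^2}.$$

The partition function is unchanged by the shift. The thermal average of the exponential of minus the right-hand side is therefore at most one. Choosing $\zeta=-q\hat\sigma_i^2$ yields

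$$\langle e^{qf}\rangle_i\le e^{-qh_i+q^2\hat\sigma_i^2/2}\quad\text{for all real }q.$$

By the Cauchy–Schwarz inequality,

$$O\le\langle e^{-qf}\rangle_{\rm L}\langle e^{qf}\rangle_{\rm C}\le e^{-q\hat\Delta+q^2(\hat\sigma_{\rm L}^2+\hat\sigma_{\rm C}^2)/2}.$$

The choice $q=\hat\Delta/(\hat\sigma_{\rm L}^2+\hat\sigma_{\rm C}^2)$ gives Eq. (3). A harmonic trap attains the exponent, by Eq. (2).

A three-dimensional thermal gas requires $\hbar\hat\omega\le k_BT$. Equation (3) then implies

$$O\le e^{-(T_g/T)^3},\qquad (k_BT_g)^3=\frac{\hbar^2m_{\rm L}g^2(s^2-1)^2}{2(1+\alpha_{\rm L}/\alpha_{\rm C})}. \tag{4}$$

For Li-Cs at 1070 nm, $T_g=31$ nK. At 4.7 nK the overlap is below $e^{-270}$.

### 2.2 Time-dependent trapping

A moving trap evades Eq. (4), but only for a limited time. Let $u(\mathbf r,t)$ be arbitrary, with $|\nabla\partial_zu|\le K$. The atoms may be in any quantum state and have any intraspecies interaction.

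Suppose that for a time $\tau$ the Cs center stays within a vertical range $H$. Suppose also that $\rho_{\rm L}$ can always be transported into $\rho_{\rm C}$ with a mean displacement of at most $W$. With $w=W/(s^2-1)$ and $\hat\omega^2w<g$, we then have

$$\tau^2\le\frac{8(H+2w)}{g-\hat\omega^2w}. \tag{5}$$

For the proof, note that the cloud centers obey $\ddot Z_i=-g-(\alpha_i/m_i)\langle\partial_zu\rangle_i$ by Ehrenfest's theorem. The combination $Y=(s^2Z_{\rm C}-Z_{\rm L})/(s^2-1)$ therefore satisfies

$$\ddot Y=-g-\frac{\alpha_{\rm L}}{m_{\rm L}}\,\frac{\langle\partial_zu\rangle_{\rm C}-\langle\partial_zu\rangle_{\rm L}}{s^2-1}. \tag{6}$$

The two averages differ by at most $KW$, so $\ddot Y\le-(g-\hat\omega^2w)$. It follows that

$$Y(\tau/2)-\tfrac12[Y(0)+Y(\tau)]\ge(g-\hat\omega^2w)\tau^2/8.$$

Since $|Y-Z_{\rm C}|\le w$, the left-hand side is at most $H+2w$. This proves Eq. (5).

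In a harmonic trap the two averages differ by at most $K|Z_{\rm C}-Z_{\rm L}|$. Coincident centers then force exact free fall, and $\tau\le\sqrt{8H/g}$. The trap of the next section attains this limit.

## 3 Ballistic dipole trap

We consider an isotropic harmonic trap with center $d(t)\mathbf e_z$, Cs frequency $\Omega(t)$ and Li frequency $s\Omega(t)$. Interactions are neglected during the preparation, and we estimate them in Sec. 3.3.

The main result holds for any $s>1$ and any expansion factor $\Lambda>1$. A thermal mixture at temperature $T_0$ in a trap at rest is converted exactly into a thermal mixture at $T_0/\Lambda^2$, with both clouds at the center of a freely falling trap. Atom numbers and fugacities are unchanged. The sequence consists of a launch (Sec. 3.1) and a decompression (Sec. 3.2).

### 3.1 Launch

The launch takes place at the initial frequencies $\omega_{\rm C}=\Omega_0$ and $\omega_{\rm L}=s\Omega_0$. In a harmonic trap the center of mass of each species separates from its internal motion [17] and obeys

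$$\ddot Z_i+g=-\omega_i^2(Z_i-d). \tag{7}$$

Following the auxiliary-function method of Ref. [15], we prescribe the coordinate $Y(t)$ of Sec. 2.2 and write $A=\ddot Y+g$. Direct substitution shows that Eq. (7) is solved for both species by

$$Z_{\rm C}=Y+\frac{A}{\omega_{\rm L}^2},\qquad Z_{\rm L}=Y+\frac{A}{\omega_{\rm C}^2},\qquad d=Y+\frac{A}{\omega_{\rm C}^2}+\frac{A}{\omega_{\rm L}^2}+\frac{\ddot A}{\omega_{\rm C}^2\omega_{\rm L}^2}. \tag{8}$$

The differential sag is thus proportional to $A$. For a launch during $-t_l\le t\le0$ we choose

$$A=g\,[1-S(\xi)]+\left(\frac{v_0}{t_l}+\frac g2\right)S'(\xi),\qquad S(\xi)=140\int_0^\xi y^3(1-y)^3dy, \tag{9}$$

with $\xi=1+t/t_l$. Before the launch $A=g$, and Eq. (8) describes the sagged clouds at rest. After the launch $A=0$.

The functions $A$, $\dot A$ and $\ddot A$ are continuous. Since $S(1)=1$ and $\int_0^1S\,d\xi=1/2$, the final velocity is $\dot Y(0)=v_0$. For $t\ge0$ we obtain

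$$Z_{\rm L}=Z_{\rm C}=d=Y(0)+v_0t-\tfrac12gt^2. \tag{10}$$

No sloshing is excited and the internal states are unchanged. The common trajectory returns to its starting height after $2v_0/g=\sqrt{8H/g}$, where $H$ is the height of the fountain. This is the limit of Sec. 2.2.

### 3.2 Decompression

In the frame moving with Eq. (10), gravity drops out of the Hamiltonian and the trap can be weakened without causing a sag. An adiabatic ramp would take too long. Stepwise shortcuts are known for a single frequency [18], but here one intensity must serve two.

The transfer matrix of an oscillator has the same form as that of a transmission line, with the frequency in the role of the impedance. We can therefore use Monzon's dual-frequency transformer [16], which we verify below. The Cs frequency is lowered in the steps

$$\Omega_0\ \to\ \Omega_1=\frac{\Omega_0}{X}\ \to\ \Omega_2=\frac{X\Omega_0}{\Lambda^2}\ \to\ \Omega_f=\frac{\Omega_0}{\Lambda^2}. \tag{11}$$

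Plateau $k=1,2$ lasts $t_k=\theta/\Omega_k$, where

$$\theta=\frac{\pi}{1+s},\qquad X^2=\frac{\Lambda^2-1+\sqrt{(\Lambda^2-1)^2+4\Lambda^2\tan^4\theta}}{2\tan^2\theta}. \tag{12}$$

Consider one axis of one species, with initial frequency $\omega_0$. It acquires the same phase $\varphi$ on both plateaus, namely $\varphi=\theta$ for Cs and $\varphi=s\theta=\pi-\theta$ for Li. The vector $(x,\dot x/\omega_0)$ is multiplied by

$$M=\begin{pmatrix}\cos\varphi&\frac{\Lambda^2}{X}\sin\varphi\\-\frac{X}{\Lambda^2}\sin\varphi&\cos\varphi\end{pmatrix}\begin{pmatrix}\cos\varphi&X\sin\varphi\\-\frac1X\sin\varphi&\cos\varphi\end{pmatrix}.$$

Its elements are

$$M_{11}=\cos^2\varphi-\frac{\Lambda^2}{X^2}\sin^2\varphi,\qquad M_{22}=\cos^2\varphi-\frac{X^2}{\Lambda^2}\sin^2\varphi,$$

$$M_{12}=-\Lambda^2M_{21}=\left(X+\frac{\Lambda^2}{X}\right)\sin\varphi\cos\varphi.$$

The condition $M_{11}=\Lambda^2M_{22}$ reads

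$$\tan^2\varphi\,(X^2-\Lambda^2/X^2)=\Lambda^2-1.$$

Both species have $\tan^2\varphi=\tan^2\theta$, so Eq. (12) solves this condition for both. Together with $M_{12}=-\Lambda^2M_{21}$ and $\det M=1$, it shows that $\mathrm{diag}(1/\Lambda,\Lambda)\,M$ is a rotation.

The equations of motion are linear, so the same relation holds for Heisenberg operators. The Hamiltonians $\mathcal H_0$ and $\mathcal H_f$ of the initial and final traps therefore obey

$$\mathcal H_f(t_1+t_2)=\frac{m\omega_0^2}{2\Lambda^2}\left[\left(\frac x\Lambda\right)^2+\left(\frac{\Lambda\dot x}{\omega_0}\right)^2\right]_{t_1+t_2}=\frac{\mathcal H_0(0)}{\Lambda^2}. \tag{13}$$

Every level keeps its occupation, for Bose and Fermi statistics alike. Both temperatures fall by $\Lambda^2$ and all widths grow by $\Lambda$, which proves the main result.

Interactions may now be switched on. The Hamiltonian in the falling frame and the prepared state are both symmetric under inversion. The cloud centers therefore remain coincident for any scattering length.

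### 3.3 Design parameters

We start from $T_0=430$ nK and $\Omega_0=2\pi\times170$ Hz. These are close to the temperature and radial frequencies of the single-wavelength sample in Ref. [6]. Taking $5\times10^3$ Cs atoms and $4\times10^3$ Li atoms reproduces the phase-space densities of the 120 nK sample in that work. Table 1 lists three decompressions.

**Table 1.** Design parameters for $s=2.28$ and $\theta=0.958$. In each case the ballistic trap has zero differential sag and $O=O_0=0.48$.

| Expansion factor $\Lambda$ | 2 | 4.8 | 9.6 |
|---|---|---|---|
| Final temperature (nK) | 108 | 18.7 | 4.7 |
| Step ratio $X$ | 1.696 | 3.566 | 6.860 |
| Plateau times $t_1$, $t_2$ (ms) | 1.52, 2.12 | 3.20, 5.79 | 6.15, 12.05 |
| Final Cs, Li frequencies (Hz) | 42.5, 96.9 | 7.38, 16.8 | 1.84, 4.21 |
| Sag if the final trap were at rest (mm) | 0.11 | 3.7 | 59 |

From here on we take $\Lambda=9.6$, for which $\sigma_{\rm C}=47$ µm and $\sigma_{\rm L}=96$ µm. A launch with $t_l=30$ ms and $v_0=0.49$ m/s covers 8 mm and has $A\lesssim5.3\,g$. It gives a flight of 100 ms with $H=12$ mm. Allowing 12 ms for the ramp to the Feshbach resonance leaves a hold time of 70 ms.

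The trap can be formed by three orthogonal beams with time-averaged parabolic profiles [19], $I=I_0(1-r_\perp^2/R^2)$. Each has the depth $m_{\rm C}\Omega^2R^2/4$ for Cs and the power $\pi I_0R^2/2$. For $R=0.5$ mm this requires 37 W per beam on the first plateau and 0.2 W during the hold. With the Rayleigh cross section $k^4\alpha_{\rm C}^2/6\pi\varepsilon_0^2$, about 0.4% of the Cs atoms scatter a photon during the decompression. The scattering rate during the hold is $2.4\times10^{-3}\ \mathrm{s^{-1}}$.

The preparation should be performed near 881 G, where the Cs-Cs scattering length vanishes [20] and the Li-Cs scattering length is about $-74\,a_0$ [4]. In the initial trap we then estimate 2 collisions per second per Li atom and a mean-field energy of about $0.01\,k_BT_0$. Both drop by an order of magnitude within the first millisecond of the decompression.

### 3.4 Tolerances

Errors during the decompression can be bounded along each classical trajectory. Let $b(t)$ be the ideal relative cloud width, which obeys $\ddot b+\omega^2b=\omega_0^2/b^3$. The Lewis–Riesenfeld invariant [21]

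$$J=(x/b)^2+(b\dot x-\dot bx)^2/\omega_0^2$$

is proportional to the oscillator action in the initial and final traps. An additional acceleration $\delta a$ changes it at the rate $\dot J=2b\,(b\dot x-\dot bx)\,\delta a/\omega_0^2$.

On the first plateau $b^2=\cos^2\chi+X^2\sin^2\chi$, where $\chi$ is the elapsed phase. On the second, $b^2=\Lambda^2(\cos^2\chi+X^{-2}\sin^2\chi)$, where $\chi$ is the remaining phase.

A relative force error of at most $\epsilon$, arising from intensity errors or anharmonicity, means $|\delta a|\le\epsilon\omega^2|x|$. It gives $|\dot J|\le\epsilon\omega^2b^2J/\omega_0$. A pointing error of at most $\delta$ gives $|d\sqrt J/dt|\le\omega^2b\,\delta/\omega_0$. Integrating over both plateaus, we find for the two cases

$$\left|\ln\frac{J_f}{J_0}\right|\le\epsilon\,\varphi\left(X+\frac1X\right),\qquad\left|\sqrt{J_f}-\sqrt{J_0}\right|\le\delta\,\varphi\left(1+\frac X\Lambda\right). \tag{14}$$

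For $\epsilon=1\%$, the final energy of each atom is within 17% of its ideal value for Li and within 7% for Cs. For $\delta=0.5$ µm, the amplitude error is below 14% of the thermal root-mean-square amplitude. These are worst-case values.

## 4 Magnetic field requirements

We discuss the homogeneity along the flight path in Sec. 4.1 and the resolution of the $n=3$ resonance in Sec. 4.2.

### 4.1 Homogeneity

A vertical gradient $B'$ accelerates the atoms by $\gamma_iB'$. At 843 G the Breit–Rabi formula gives $\gamma_{\rm L}=9.26$ and $\gamma_{\rm C}=0.352$ m s⁻² per G/cm. Adding this term to Eq. (7) and requiring $Z_{\rm L}=Z_{\rm C}=Z$ yields

$$\ddot Z=-g-\frac{\gamma_{\rm L}-s^2\gamma_{\rm C}}{s^2-1}\,B',\qquad Z-d=\frac{(\gamma_{\rm L}-\gamma_{\rm C})B'}{(s^2-1)\Omega^2}. \tag{15}$$

A small known gradient can thus be compensated by adjusting the trap path. If left uncorrected, a constant gradient of 2 mG/cm separates the equilibrium positions by 21 µm and reduces the overlap by 2%.

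The stationary solution of Eq. (15), $B'=-5.5$ G/cm, is the gradient method of Refs. [6,8]. For clouds of our size it would spread the field by 17 mG (root mean square) over the region where recombination occurs. This is about half the distance between the $n=3$ resonance and the Feshbach pole.

In any static scheme, including a bichromatic one, the supporting potential must also balance a gravitational energy $m_{\rm C}g\sigma_{\rm C}\approx1600\,k_BT$ across the Cs cloud to within $k_BT$. We do not claim that this is impossible. The ballistic trap needs neither the gradient nor this cancellation.

A field curvature changes the squared trap frequencies by $-\gamma_iB''$. Keeping this below 10% for Li requires $|B''|<0.075$ G/cm², as it would in a static trap of the same frequency. The coils of Ref. [6] give 45 G/cm². New coils, homogeneous to a few parts per million along the fountain, would be needed.

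### 4.2 Resolution

For a non-degenerate gas, the zero-range theory of Ref. [5] gives the event rate constant as

$$L_3=p\,L_3^{\max},\qquad L_3^{\max}=\frac{32\pi^2\hbar^5\cos^3\psi}{(2m_r)^3(k_BT)^2},\qquad p=\frac{2}{k_T^2}\int_0^\infty\mathcal P(k)\,e^{-k^2/k_T^2}\,k\,dk. \tag{16}$$

Here $m_r$ is the reduced mass, $\sin\psi=m_{\rm C}/(m_{\rm L}+m_{\rm C})$ and $k_T=\sqrt{2m_rk_BT}/\hbar$. The loss probability $\mathcal P\le1$ depends on $ka$, $ka_{\rm CsCs}$ and the inelasticity, and is log-periodic in the three-body parameter. The thermal broadening of a resonance is therefore governed by $k_T|a|$.

For Gaussian clouds with peak Cs density $n_{\rm C}$, the loss rate per Li atom is

$$\Gamma=L_3\,n_{\rm C}^2\,\exp\left[-\frac{\Delta^2}{\sigma_{{\rm C},z}^2+2\sigma_{{\rm L},z}^2}\right]\prod_j\left(1+\frac{2\sigma_{{\rm L},j}^2}{\sigma_{{\rm C},j}^2}\right)^{-1/2}. \tag{17}$$

Table 2 compares the ballistic sample with the one in which the $n=2$ resonance was resolved.

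**Table 2.** The left column is taken or computed from the parameters in Refs. [4,6]. The right column is the prediction of this work.

| | Bichromatic trap, $n=2$ | Ballistic trap, $n=3$ |
|---|---|---|
| Resonance position $a/a_0$ | −9210 | −46635 |
| Temperature (nK) | 120 | 4.7 |
| Differential sag (µm) | 16 | 0 |
| Relative overlap $O/O_0$ | 0.44 | 1 |
| Thermal parameter $k_T\lvert a\rvert$ | 0.82 | 0.82 |
| Gas parameter $n_{\rm C}\lvert a\rvert^3$ | 0.049 | 0.047 |
| $N(\hbar\bar\omega/k_BT)^3$ for Cs, Li | 0.036, 0.32 | 0.034, 0.32 |
| Cs photon scattering rate (s⁻¹) | 0.2 | 0.0024 |
| Loss rate $\Gamma/p$ (s⁻¹) | 13 | 1.2 |
| Hold time (ms) | up to 300 | 70 |

The thermal parameter, gas parameter and degeneracy are reproduced one Efimov period higher. At 120 nK, by contrast, the $n=3$ resonance has $k_T|a|=4.2$. The line shape will not be an exact copy of the measured one, because $a_{\rm CsCs}\approx-1560\,a_0$ is not rescaled. We have not computed it.

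The loss is slower, as Efimov scaling dictates for any method at fixed gas parameter. One flight removes a fraction $0.08\,p$ of the Li atoms, and doubling the Cs number would quadruple this. The launch and decompression are reversible, so in the ideal model the sample can also be recaptured and flown again.

The resonance lies 37 mG from the Feshbach pole, compared with 186 mG for $n=2$ [4]. The same relative resolution therefore requires a field uncertainty of about 3 mG shortly after the ramp from 881 G. Ref. [6] reports 16 mG, and our scheme does not improve this figure.

## 5 Conclusion

We have shown that a single-wavelength trap cannot overlap thermal Li and Cs clouds far below 31 nK while at rest. A weak moving trap can do so only in near free fall, for a time of about $\sqrt{8H/g}$. A smooth launch followed by two intensity plateaus attains this limit and cools both species by any prescribed factor.

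Within the harmonic model, the scheme lowers the temperature from the 100–120 nK of Ref. [6] to 4.7 nK. It raises the relative overlap from 45% to 100% and removes the near-resonant trapping light. This meets the thermal and overlap conditions for a fourth consecutive Efimov resonance in a laboratory on the ground.

The scheme has not been demonstrated. It requires a precisely steered parabolic trap and better magnetic fields than the existing apparatus provides, and it yields a smaller loss signal per run. Since the construction holds for any frequency ratio, and the launch for any intraspecies interaction, it also applies to other mass-imbalanced mixtures.
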